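\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label=(\roman*),leftmargin=2.2em}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\gr}{graph}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}
\title[Adiabatic compactness for degenerate intersections]{Adiabatic compactness for holomorphic curves with boundary on degenerately intersecting Lagrangians}
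\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cant and Chen proved that holomorphic curves with boundary on collapsing Lagrangians converge to holomorphic curves joined by gradient flow lines, provided the collapse is governed by Morse functions and distinct limit Lagrangians meet in finite sets. We prove such a theorem for all tame almost complex structures and without non-degeneracy assumptions. The main hypothesis is that local generating functions belong to an o-minimal family away from a totally disconnected set. It covers Morse--Bott cascades, clean intersections, and real analytic families whose limits meet in an arbitrary singular set. The necks converge to paths which follow the gradients of functions defined on strata of the intersection, and these functions depend only on the Lagrangians. No energy is lost and, if the exceptional set is empty, no boundary length is lost. Examples show that none of the hypotheses on the Lagrangians can be dropped. The main analytic step is an $L^1$ estimate for the second derivatives of a neck, valid for every pair of Lagrangians.
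\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper describes the limits of holomorphic curves whose boundary conditions converge to Lagrangians that meet in a degenerate way. For Lagrangians collapsing onto the zero section of a cotangent bundle, the limits are the flow lines and flow trees of \cite{Floer,FO,Ekholm}; see \cite{BZ} for recent work on the converse. Holomorphic disks with flow lines attached appear in \cite{BC,EES}, and closed string analogues in \cite{MT,OZ}. Compactness for fixed, cleanly intersecting Lagrangians is treated in \cite{CEL,Schmaschke}. Curves with boundary on fixed analytic Lagrangians with arbitrary intersections are studied in \cite{SV} by means of the \L ojasiewicz inequality.

The closest result to ours is \cite[Theorem 1.3]{CC}. There, two boundary conditions either have limits meeting in a finite set, or have the same limit and differ by $\epsilon_n\dd F_n$, where $F_n$ converges to a Morse function. The almost complex structures must be compatible, and independent of $n$, along the limit Lagrangians. We remove the conditions on the almost complex structures. We also allow the limits to meet in singular sets of any dimension, and allow a single pair to separate at many different rates.

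Let $(W^{2d},\omega)$ be a symplectic manifold with an auxiliary Riemannian metric. Lagrangians are closed and embedded. Lagrangians, functions, charts and almost complex structures converge in the $C^\infty$ sense. A \emph{degenerating pair} consists of two convergent sequences of Lagrangians $L^0_n\to L^0$ and $L^1_n\to L^1$, and we write $Y=L^0\cap L^1$.

A \emph{model} at $x\in Y$ consists of closed balls $B,B'\subset\R^d$ centred at $0$, symplectic embeddings $\Phi_n\to\Phi$ of $(B\times B',\dd q\wedge\dd p)$ into $W$ with $\Phi(0)=x$, and functions $f_n\to f$ on $B$ with $\dd f(B)\subset\operatorname{int}B'$. We require
\[
\Phi_n^{-1}(L^0_n)=B\times\set{0}\quad\text{and}\quad\Phi_n^{-1}(L^1_n)=\gr(\dd f_n)
\]
for large $n$, and likewise in the limit. Models exist at every point of $Y$.

\begin{defn}\label{defn:type}
A model is \emph{definable} if the $f_n$ are members of one family of functions definable in an o-minimal structure (see \S\ref{sec:omin}). For instance, they could be polynomials of bounded degree. A degenerating pair has \emph{finite type} if:
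\begin{enumerate}
\item $Y$ is locally connected, and
\item there is a closed, totally disconnected \emph{exceptional set} $Z\subset Y$ such that every point of $Y\setminus Z$ has a definable model.
\end{enumerate}
The pair has \emph{no flux} if there is a neighbourhood $U$ of $Y$ on which, for each large $n$, $\omega$ has a primitive $\lambda_n$ whose restrictions to $L^0_n\cap U$ and $L^1_n\cap U$ are exact.
\end{defn}

Let $J$ be $\omega$-tame and put $g=\omega(-,J-)$. This form is positive, but need not be symmetric. The \emph{gradient} of a function $h$ on a submanifold $X\subset W$ is the vector field $\nabla h$ tangent to $X$ with $g(v,\nabla h)=\dd h(v)$ for all $v\in TX$. For compatible $J$ it is the usual gradient for the induced metric.

\begin{defn}\label{defn:path}
A \emph{system of potentials} consists of a locally finite open cover of $Y\setminus Z$ and, for each member $V$ of the cover, finitely many $C^2$ functions $h:X\to\R$ with disjoint graphs, defined on $C^2$ submanifolds $X\subset Y\cap V$.

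A continuous path $\gamma:[0,1]\to Y$ is a \emph{gradient path} for this system if the following holds on every compact interval which $\gamma$ maps into a member $V$ of the cover. The path is Lipschitz, and there is a non-decreasing Lipschitz function $\tau$ such that, at almost every time with $\gamma'\ne0$, one of the potentials $h:X\to\R$ of $V$ satisfies
\[
\gamma\in X,\qquad h(\gamma)=\tau,\qquad \gamma'\in\R_{>0}\cdot\nabla h(\gamma).
\]
\end{defn}

The level $\tau$ determines which potential is being followed. If $Z=\emptyset$, there are finitely many potentials and every gradient path has finite length.

Now let $L^i_n\to L^i$, $i=1,\dots,\ell$, and suppose each pair $i<j$ has a system of potentials. The limits $L^i$ need not be distinct. Throughout, $S$ is $[0,1]$ or $\R/\Z$, and $I_n\subset\R$ is a closed, possibly unbounded, interval. Maps $u_n:I_n\times S\to W$ \emph{converge to a path} $\gamma:[0,1]\to W$ if there are increasing homeomorphisms $\sigma_n$, from the closure of $I_n$ in $[-\infty,\infty]$ onto $[0,1]$, such that
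\[
\sup_{s,t}\dist\big(u_n(s,t),\gamma(\sigma_n(s))\big)\to0.
\]

\begin{defn}\label{defn:conv}
A \emph{generalized $J$-holomorphic curve} is a finite graph, possibly with exterior edges, with the following labels. A vertex $v$ carries a $J$-holomorphic map $u_v$ on a punctured surface $\Sigma_v$, with boundary on the $L^i$, which extends continuously over the punctures. The punctures correspond to the half-edges at $v$. An edge $e$ carries a path $\gamma_e$, which is either constant or a gradient path for some pair $i<j$. At each incident puncture, $\gamma_e$ and $u_v$ take the same value.

Maps $u_n:\Sigma_n\to W$ \emph{converge} to this curve if $\Sigma_n$ is obtained by gluing the $\Sigma_v$ along longer and longer necks, as in \S\ref{sec:presentation}, and for some $\rho_n\to\infty$:
\begin{enumerate}[label=(\alph*)]
\item $u_n\to u_v$ in $C^\infty_{\mathrm{loc}}(\Sigma_v)$, and also uniformly on $\Sigma_v$ with its ends truncated at length $\rho_n$;
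\item the remaining necks $I_{n,e}\times S$ have length tending to infinity, and on them $u_n$ converges to $\gamma_e$. If the neck is a strip with boundary labels $i<j$, it is parametrized with $L^i_n$ along $t=0$, and $\gamma_e$ is a gradient path for that pair. Otherwise $\gamma_e$ is constant.
\end{enumerate}
\end{defn}

Write $E(u)=\int u^*\omega$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $L^i_n\to L^i$, $i=1,\dots,\ell$, and suppose that each pair $i<j$ has finite type and no flux. After passing to a subsequence, there are systems of potentials, depending only on the Lagrangians, with the following property.

Let $J_n\to J$, where $J$ is $\omega$-tame. Let $u_n:\Sigma_n\to W$ be $J_n$-holomorphic maps on punctured compact surfaces with boundary such that:
\begin{enumerate}
\item the images lie in a compact set $K$,
\item the energies $E(u_n)$ are bounded,
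\item the punctured surfaces $\Sigma_n$ have finitely many topological types, and
\item $u_n$ maps each component of $\bd\Sigma_n$ into one of the $L^i_n$.
\end{enumerate}
Then a subsequence converges to a generalized $J$-holomorphic curve, and
\[
\lim E(u_n)=\sum_vE(u_v).
\]
The free end of an exterior edge with labels $i,j$ is a limit of points of $L^i_n\cap L^j_n$. If all the exceptional sets are empty, then moreover
\[
\lim\length(u_n|_{\bd\Sigma_n})=\sum_v\length(u_v|_{\bd\Sigma_v})+2\sum_e\length(\gamma_e)<\infty.
\]
\end{theorem}

The hypotheses hold in the following cases. We write $\varphi^t_H$ for the flow of the vector field defined by $\omega(X_H,-)=-\dd H$, and $\epsilon_n,\delta_n$ are arbitrary positive sequences tending to zero.

\begin{prop}\label{prop:cases}
The following pairs have finite type and no flux.
\begin{enumerate}[label=(\alph*)]
\item Any pair for which $Y$ is finite.
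\item The graphs of $\mathfrak a_n$ and $\mathfrak a_n+\epsilon_n\dd F_n$ in a Weinstein neighbourhood of $L$, where $\mathfrak a_n\to0$ is closed, $F_n\to F$, and $\Crit F$ is totally disconnected. If $\Crit F$ is finite, the limit paths are broken flow lines of $F$.
\item The same graphs with $F_n=F+\delta_nH$, where now $F$ is Morse--Bott and $H|_{\Crit F}$ is Morse. The limit paths are \emph{cascades}, that is, finite concatenations of flow lines of $F$ and of $H|_{\Crit F}$ (compare \cite{BH}).
\item $L^0_n=L^0$ and $L^1_n=\varphi_H^{\delta_n}(L^1)$, where $L^0,L^1$ meet cleanly and $H|_Y$ is Morse. The limit paths are broken flow lines of $H|_Y$.
\item $L^i_n=\varphi^1_{H^i_n}(L^i)$, where $W,\omega,L^0,L^1$ are real analytic and $H^i_n\to0$ in a finite-dimensional space of real analytic functions. Nothing is assumed about $L^0\cap L^1$.
\end{enumerate}
One can take $Z=\emptyset$ in (c), (d) and (e), and in (b) when $F$ is Morse.
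\end{prop}

Case (a) and the Morse case of (b) recover \cite[Theorem 1.3]{CC}; see also Remark \ref{rem:time}. One would like to have no hypothesis on the Lagrangians at all. That statement is false, and the condition on the exceptional set is optimal.

\begin{theorem}\label{thm:sharp}
Theorem \ref{thm:main} fails if any one of the three conditions in Definition \ref{defn:type} is omitted, even if all continuous paths in $Y$ are admitted in place of gradient paths.

More precisely, let $d\ge2$, let $L$ be the zero section of $T^*T^d=\C^d/\Z^d$, and let $Z\subset L$ be any closed set which is not totally disconnected. Then there are functions $f_n\to0$ such that the pair $(L,\gr\dd f_n)$ has definable models away from $Z$, and bounds holomorphic bigons whose energy tends to zero and which have no convergent subsequence.
\end{theorem}

With flux, the only new phenomenon is that a neck can have unbounded length.

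\begin{theorem}\label{thm:flux}
Keep the hypotheses of Theorem \ref{thm:main}, but allow flux. Its conclusions still hold if $\length(u_n|_{\bd\Sigma_n})$ is bounded. In general, a subsequence satisfies Definition \ref{defn:conv}(a), with each $u_v$ continuous at its punctures. Every sequence of sub-strips of a remaining neck with bounded boundary length then has a subsequence converging to a constant or a gradient path.
\end{theorem}

The limit paths in Theorem \ref{thm:main} are not claimed to have finitely many pieces. In \S\ref{sec:spiral} we construct necks, with $Z=\emptyset$ and $J$ constant and tame, whose limit has infinitely many corners. We do not decide whether this can happen for analytic data with compatible $J$, and we do not discuss gluing.

\subsubsection*{Outline of paper}
Sections \ref{sec:models} and \ref{sec:apriori} collect facts about the action and the standard a priori estimates. The analytic core is \S\ref{sec:integral}, which takes the place of the exponential estimates of \cite{CC}. The potentials are constructed in \S\ref{sec:definable}. In \S\ref{sec:domains} we decompose the domains and reduce Theorems \ref{thm:main} and \ref{thm:flux} to a statement about strips, which is proved in \S\ref{sec:low}. Proposition \ref{prop:cases} and Theorem \ref{thm:sharp} are proved in \S\ref{sec:examples}.

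\subsection{The finite-dimensional argument}
As motivation, consider Euclidean gradient lines of polynomials $f_n$ of bounded degree on a ball. The talweg method of Kurdyka and D'Acunto \cite{Kurdyka,DK} gives increasing functions $\psi_n$, with uniformly bounded range, such that $\abs{\nabla(\psi_n\circ f_n)}\ge1$. A gradient line $w_n$ parametrized by $\tau=\psi_n\circ f_n$ is then $1$-Lipschitz, so a subsequence converges.

The covector $(w_n',-\abs{w_n'}^2)$ is conormal to the graph of $\psi_n\circ f_n$. These graphs converge to a finite union of cells, and limits of conormals are conormal to the cells. The non-vertical cells are the graphs of the potentials. For example, if $f_n=y^2+\delta_nx$, the graphs of $f_n/\delta_n$ converge to the half-plane $\set{y=0,\ \tau\ge x}$. Its edge is the graph of the potential $x$ on the critical line of $y^2$.

A holomorphic strip is not a gradient line of $f_n$. Moreover, an error which is merely small is of no use, because the neck may move at a rate which is smaller still. The estimate of \S\ref{sec:integral} shows that the error is small compared with the speed of the neck itself, along almost all of its length.

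\section{Local models near an intersection point}\label{sec:models}

Given $x\in Y$, choose Darboux coordinates centred at $x$ whose vertical direction is transverse to $T_xL^0$ and $T_xL^1$. Near $x$, each $L^i_n$ is then the graph of some $\dd f^i_n$. The shear $(q,p)\mapsto(q,p-\dd f^0_n(q))$ produces a model with $f_n=f^1_n-f^0_n$.

A model can be shrunk, and this preserves definability. A convergent sequence of coordinate changes in $q$ lifts to the cotangent bundle and gives a new model. We identify $Y$ locally with $\Crit f$.

\subsection{The action of a strip}
Fix $J_n\to J$. A sequence of $J_n$-holomorphic maps $u_n:I_n\times S\to K$ is \emph{slow} if $\sup\abs{\dd u_n}\to0$. Strips are understood to satisfy $u_n(s,0)\in L^0_n$ and $u_n(s,1)\in L^1_n$. Slow strips eventually lie in any given neighbourhood of $Y$.

For a strip $u=(Q,P)$ in a model, set
\[
\bar q(s)=\int_0^1Q\,\dd t,\qquad x(s)=Q(s,1),\qquad \A(s)=f_n(x(s))-\int_0^1P\cdot\bd_tQ\,\dd t.
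\]
Let $D_1(s)$ and $D_2(s)$ be the $L^2$ norms over $\set{s}\times[0,1]$ of $\bd_su$ and of its full derivative $\nabla\bd_su$. We regard $g$ as a bilinear form on $\R^d\times\set{0}$, evaluated at $(\bar q,0)$, and write $g_*v=g(-,v)$. We usually omit the index $n$.

\begin{lemma}\label{lem:model}
There are $c,C>0$ such that, for a slow sequence in a model and large $n$,
\begin{gather}
\A'=\int_0^1\omega(\bd_su,\bd_tu)\,\dd t\ge cD_1^2,\quad\abs{\dd f_n(x)}\le CD_1,\quad\abs{\A-f_n(x)}\le CD_1^2,\label{eq:action}\\
\abs{\bd_su(s,t)-(\bar q'(s),0)}\le D_2(s),\label{eq:centre}\\
\abs{\dd f_n(x)-g_*\bar q'}\le CD_2+o(1)D_1,\quad\abs{\A'-g(\bar q',\bar q')}\le CD_1D_2+o(1)D_1^2.\label{eq:ode}
\end{gather}
The terms $o(1)$ are uniform in $s$.
\end{lemma}
\begin{proof}
The boundary conditions are $P(s,0)=0$ and $P(s,1)=\dd f_n(x(s))$. The formula for $\A'$ follows by integration by parts. Since $\bd_tu=J_n\bd_su$, we have $\abs{P}\le CD_1$. Together with tameness this gives \eqref{eq:action}.

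The function $\bd_sQ-\bar q'$ has mean zero in $t$, and $\bd_sP$ vanishes at $t=0$. This gives \eqref{eq:centre}. Finally,
\[
\dd f_n(x)v=\int_0^1\omega\big((v,0),J_n(u)\bd_su\big)\,\dd t,
\]
and $J_n(u(s,t))=J(\bar q(s),0)+o(1)$. Now \eqref{eq:ode} follows from \eqref{eq:centre}.
\end{proof}

\subsection{Flux}
Suppose $\lambda_n$ is a primitive as in Definition \ref{defn:type}, with $\lambda_n|_{L^i_n\cap U}=\dd k^i_n$. For a strip in $U$, define the \emph{global action} by
\begin{equation}\label{eq:global}
\int_0^1\lambda_n(\bd_tu)\,\dd t+k^0_n(u(s,0))-k^1_n(u(s,1)).
\end{equation}
Its derivative in $s$ is $\int_0^1\omega(\bd_su,\bd_tu)\,\dd t\ge0$.

\begin{lemma}\label{lem:visits}
Suppose the pair has no flux, and consider a model with image in $U$. For a holomorphic strip in $U$, the function $\A$ is non-decreasing on the whole, possibly disconnected, set of $s$ for which $u(s,-)$ lies in the model.
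\end{lemma}
\begin{proof}
On $B\times B'$ we have $\Phi_n^*\lambda_n=-p\,\dd q+\dd\chi$ for some function $\chi$. Up to constants, $k^0_n=\chi$ and $k^1_n=\chi-f_n$. Hence \eqref{eq:global} and $\A$ differ by a single constant.
\end{proof}

By Sard's theorem, a smooth function is constant on every connected set of its critical points. We use this here and in \S\ref{sec:proofstrips}.

\begin{lemma}\label{lem:noflux}
Suppose $Y$ is locally connected. Then the constant pair $(L^0,L^1)$ has no flux, and $k^0,k^1$ can be chosen to vanish on $Y$. If $H^i_n\to0$, the pair $L^i_n=\varphi^1_{H^i_n}(L^i)$ also has no flux.
\end{lemma}
\begin{proof}
Take $\lambda=-p\,\dd q$ in a Weinstein neighbourhood of $L^0$, and $k^0=0$. The closed form $\lambda|_{L^1}$ vanishes at each point of $Y$, so its local primitives are locally constant on $Y$. Each point of $Y$ therefore has a unique germ of a primitive which vanishes on $Y$. These germs glue to a primitive $k^1$ near $Y$.

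For the last claim, Cartan's formula shows that $(\varphi^1_{H^i_n})^*\lambda-\lambda$ is exact on a fixed neighbourhood of $Y$ for large $n$. So $\lambda|_{L^i_n}$ is exact on a slightly smaller neighbourhood.
\end{proof}

\section{A priori estimates for holomorphic curves}\label{sec:apriori}

We use the following standard facts about $J_n$- and $J$-holomorphic maps into $K$; see \cite[\S4.1, \S4.3, Appendix B]{MS}. Varying boundary conditions reduce to fixed ones by diffeomorphisms converging to the identity, as in \cite[\S3]{CC}.
\begin{enumerate}[label=(A\arabic*),leftmargin=2.8em]
\item There are $\hbar_0,C>0$ with the following property. If $u$ is defined on the intersection of the disk $D(z,r)$ with a half-plane containing $z$, maps the straight boundary to one of the Lagrangians, and has $E(u)<\hbar_0$, then $\abs{\dd u(z)}^2\le Cr^{-2}E(u)$.
\item A sequence with locally bounded first derivatives has a $C^\infty_{\mathrm{loc}}$ convergent subsequence. The complex structures on the domain may vary in a convergent sequence.
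\item Interior punctures of finite energy are removable.
\end{enumerate}

\begin{lemma}\label{lem:quant}
Suppose all the $L^i\cap L^j$ are locally connected. There is $\hbar>0$ such that every non-constant $J$-holomorphic plane, half-plane, infinite cylinder or infinite strip in $K$, with each boundary line on some $L^i$, has energy at least $\hbar$.
\end{lemma}
\begin{proof}
For planes and half-planes let $r\to\infty$ in (A1). Cylinders reduce to planes by (A3). By (A1), a strip of small energy has small derivative, so it lies in the neighbourhood given by Lemma \ref{lem:noflux}. Its derivative tends to zero as $s\to\pm\infty$, and hence so does its global action. Its energy is therefore zero.
\end{proof}

\section{An integral estimate for low-energy holomorphic strips}\label{sec:integral}

In this section the pair $L^0_n,L^1_n$ is completely arbitrary. For $u:I\times S\to K$, define $D_1$ and $D_2$ as before, but using the auxiliary metric and its Levi-Civita connection. Let $I'$ be the set of points of $I$ at distance at least $1$ from its endpoints.

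\begin{theorem}\label{thm:integral}
There are $\kappa_0,C>0$ such that, for all large $n$, every $J_n$-holomorphic strip or cylinder $u:I\times S\to K$ with $\abs{\dd u}\le\kappa\le\kappa_0$ satisfies
\begin{equation}\label{eq:integral}
\int_{I'}D_2\,\dd s\le C\sqrt\kappa\,\Big(1+\int_ID_1\,\dd s\Big).
\end{equation}
\end{theorem}

The Euclidean and covariant versions of $D_1$ in a model are comparable, and those of $D_2$ are comparable up to an error $C\kappa D_1$. So \eqref{eq:integral} holds for both versions.

\begin{proof}
We may assume that $I$ is compact and $\kappa>0$. Put $\xi=\bd_su$ and consider the linearized action
\[
a(s)=\frac12\int_0^1\omega(\xi,\nabla_t\xi)\,\dd t,\qquad\text{so that }\abs{a}\le CD_1D_2.
\]
Differential inequalities for quadratic expressions in $\xi$ are the usual route to exponential decay \cite{RS}. The one below needs no spectral gap. Commuting $\nabla_s$ with $\nabla_t$ and integrating by parts in $t$ gives
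\[
a'=\int_0^1\omega(\nabla_s\xi,\nabla_t\xi)\,\dd t+\frac12\Big[\omega(\xi,\nabla_s\xi)\Big]_{t=0}^{t=1}+O(\kappa D_1D_2+\kappa^2D_1^2),
\]
where the errors come from $\nabla\omega$ and the curvature.

Differentiating $\bd_tu=J_n\xi$ in $s$ gives $\nabla_t\xi=J_n\nabla_s\xi+O(\kappa\abs\xi)$. By tameness, the integral is at least $cD_2^2-C\kappa^2D_1^2$.

The bracket vanishes for cylinders. On the boundary of a strip, $\xi$ is tangent to a Lagrangian, so only the normal part of $\nabla_s\xi$ contributes. That part is the second fundamental form evaluated on $(\xi,\xi)$. Since $\abs\xi\le D_1+D_2$, the bracket is $O(\kappa(D_1+D_2)^2)$. For small $\kappa_0$ we obtain
\[
a'\ge cD_2^2-C\kappa D_1^2.
\]
Multiply by $\chi^2$, where $\chi$ is Lipschitz and vanishes on $\bd I$, and integrate by parts. Using $\abs a\le CD_1D_2$, we find
\begin{equation}\label{eq:cacc}
\int\chi^2D_2^2\le C\int\big((\chi')^2+\kappa\chi^2\big)D_1^2.
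\end{equation}

Put $R=\kappa^{-1/2}$. Cut-offs of slope one in \eqref{eq:cacc} show that $\int D_2\le C\kappa$ over any interval in $I'$ of length at most $1$. Hence $\int D_2\le C\sqrt\kappa$ over any interval in $I'$ of length at most $3R$. This finishes the proof if $\abs{I'}\le3R$.

Otherwise, divide $I'$ into consecutive intervals $T_1,\dots,T_N$ with lengths in $[R,2R]$. For $1<k<N$, let $T_k^*=T_{k-1}\cup T_k\cup T_{k+1}$, and let $\alpha_k$ and $\beta_k$ be the integrals of $D_1$ and $D_2$ over $T_k^*$. Since $\abs{D_1'}\le D_2$, we have $D_1\le R^{-1}\alpha_k+\beta_k$ on $T^*_k$. Apply \eqref{eq:cacc} with a cut-off of slope $1/R$ which equals $1$ on $T_k$. By Cauchy--Schwarz,
\[
\Big(\int_{T_k}D_2\Big)^2\le\frac CR\int_{T_k^*}D_1^2\le\frac{C\alpha_k}R\Big(\frac{\alpha_k}R+\beta_k\Big).
\]
Thus $\int_{T_k}D_2\le\beta_k/6+C\alpha_k/R$. Sum over $k$, and use the previous bound for $T_1$ and $T_N$:
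\[
\int_{I'}D_2\le C\sqrt\kappa+\frac12\int_{I'}D_2+C\sqrt\kappa\int_ID_1.\qedhere
\]
\end{proof}

The estimate contains the familiar behaviour of necks at nodes.

\begin{cor}\label{cor:nodes}
For slow cylinders, and for slow strips with $L^0_n=L^1_n$, the diameter, the energy and the length of $u_n|_{I_n\times\bd S}$ tend to zero.
\end{cor}
\begin{proof}
For strips, use finitely many models with $f_n=0$. Then \eqref{eq:centre} and \eqref{eq:ode} give $D_1\le CD_2$ for large $n$. For cylinders, in local coordinates,
\[
\int_0^1\bd_su\,\dd t=-\int_0^1\big(J_n(u)-J_n(u(s,0))\big)\bd_tu\,\dd t=o(1)D_1,
\]
and again $D_1\le CD_2$. Applying \eqref{eq:integral} on compact subintervals gives $\int_{I_n}D_1\to0$, and then $\int_{I_n'}D_2\to0$. The claims follow because $\abs{\bd_su}\le D_1+D_2$.
\end{proof}

\section{Limits of definable functions}\label{sec:definable}

\subsection{O-minimal structures}\label{sec:omin}
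An o-minimal structure is a class of subsets of the spaces $\R^k$, called \emph{definable}. It contains the semialgebraic sets and is closed under Boolean operations, products and projections, and its members in $\R$ are finite unions of points and intervals. The structure $\R_{\mathrm{an}}$ contains the graphs of analytic functions restricted to compact boxes.

A sequence of sets or maps is \emph{uniformly definable} if its members, or their graphs, are fibres of one definable set. This property is preserved by first-order constructions involving boundedly many real constants, which may depend on $n$. We use the following facts; see \cite{vdD,vdDM} for (D1)--(D3) and \cite{MaSt,LS} for (D4).
\begin{enumerate}[label=(D\arabic*),leftmargin=2.8em]
\item A definable family of non-empty sets has a definable section.
\item Uniformly definable functions of one variable are $C^1$ and monotone on each component of the complement of a finite set of bounded cardinality.
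\item Given finitely many definable subsets of $\R^{k+1}$, there is a finite partition of $\R^{k+1}$ into $C^2$ cells which partitions each of them. A cell is a submanifold. It is either the graph of a $C^2$ function over a cell of $\R^k$, or a \emph{band}, to which the last coordinate direction is everywhere tangent. Definable maps are $C^1$ on the cells of some such partition. A definable subset of a cell with empty interior has closure of smaller dimension than the cell.
\item A Hausdorff limit of uniformly definable, uniformly bounded compact sets is definable.
\end{enumerate}
By (D4), the limit $f$ in a definable model is definable. So if a pair has finite type, the constant pair $(L^0,L^1)$ has finite type with the same exceptional set.

\subsection{Reparametrizing the action}
Fix a definable model, and $m$ with $\abs{f_n}\le m-1$. The next lemma is the talweg construction of \cite{Kurdyka,DK}, modified to tolerate the quadratic error in \eqref{eq:action}.

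\begin{lemma}\label{lem:KL}
There are a constant $b$, finite sets $\Theta_n$ of bounded cardinality, and uniformly definable, strictly increasing, absolutely continuous functions $\psi_n:[-m,m]\to[0,b]$ which are $C^1$ away from $\Theta_n$ and satisfy
\[
\psi_n'(c)\,\big(\abs{\dd f_n(y)}+\abs{c-f_n(y)}^{1/2}\big)\ge1\qquad\text{for all }y\in B,\ c\notin\Theta_n.
\]
\end{lemma}
\begin{proof}
Let $\mu_n(c)$ be the minimum over $y\in B$ of the expression in parentheses. By (D1), choose uniformly definable minimizers $\theta_n(c)$, and put $r_n(c)=\abs{c-f_n(\theta_n(c))}^{1/2}$. By (D2), choose $\Theta_n\ni\pm m$ so that, on each complementary interval, $r_n$ and the coordinates of $\theta_n$ are $C^1$ and monotone, and $c=f_n(\theta_n)\pm r_n^2$ with a fixed sign. Differentiating this identity gives $1\le\mu_n\cdot(\abs{\theta_n'}+2\abs{r_n'})$. Set
\[
\psi_n(c)=\int_{-m}^c\Big(1+\sum_k\abs{\theta_{n,k}'}+2\abs{r_n'}\Big).
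\]
On each of boundedly many intervals, $\psi_n$ equals $c+\sum\pm\theta_{n,k}\pm2r_n$ plus a constant. Hence it is uniformly definable and uniformly bounded.
\end{proof}

\subsection{Limits of conormals}
The following lemma is a form of Thom's $a_f$ condition. Schechtman \cite{Schechtman} proves a closely related statement for limits of gradients.

\begin{lemma}\label{lem:conormal}
Let $M_n\subset\R^k$ be uniformly definable, uniformly bounded $C^1$ submanifolds. After passing to a subsequence, there is a $C^2$ cell decomposition of $\R^k$, compatible with any given definable set, with the following property. Suppose that, along a further subsequence, points $z_n\in M_n$ converge to $z$, and covectors $\zeta_n$ conormal to $M_n$ at $z_n$ converge to $\zeta$. Then $\zeta$ is conormal to the cell containing $z$.
\end{lemma}
\begin{proof}
We may assume that the $M_n$ are non-empty. Let $\Lambda_n$ be the set of pairs $(z,\zeta)$ in the conormal bundle of $M_n$ with $\abs\zeta\le1$. Pass to a subsequence whose closures have a Hausdorff limit $\Lambda$. It is definable by (D4).

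We claim that every definable $C^1$ curve $(z,\zeta):[0,1]\to\Lambda$ satisfies $\zeta(z')=0$. By (D1), it is a uniform limit of uniformly definable, possibly discontinuous, curves $(z_n,\zeta_n)$ in $\Lambda_n$. Pass to a subsequence along which the finite sets given by (D2) converge. On a compact interval $T$ avoiding their limit, the $z_n$ are $C^1$, have bounded length, and satisfy $\zeta_n(z_n')=0$. Integrating by parts for the first equality, we get
\[
\int_T\zeta(z')=\lim\int_T\zeta(z_n')=\lim\int_T(\zeta-\zeta_n)(z_n')=0.
\]
This proves the claim.

Call a submanifold $A$ \emph{good} if $\zeta$ is conormal to $A$ whenever $(z,\zeta)\in\Lambda$ and $z\in A$. Submanifolds of good submanifolds are good. So it suffices to partition every cell $A$ into finitely many good definable submanifolds, and then refine by (D3).

We use induction on $\dim A$. Let $A_0\subset A$ be the definable set where the condition fails. If $A_0$ had interior in $A$, then (D1) and (D3) would give a $C^1$ section $\zeta$ of $\Lambda$ over an open subset of $A$ with $\zeta|_{TA}\ne0$. Its restriction to a suitable coordinate curve would contradict the claim. Thus $\overline{A_0}$ has smaller dimension than $A$. The set $A\setminus\overline{A_0}$ is good, and the inductive hypothesis applies to the cells of $A\cap\overline{A_0}$.
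\end{proof}

\subsection{Construction of the potentials}\label{sec:potentials}
In a definable model, apply Lemma \ref{lem:conormal} to the hypersurfaces
\[
M_n=\set{(y,\psi_n(f_n(y))):y\in\operatorname{int}B,\ f_n(y)\notin\Theta_n}\subset\R^{d+1},
\]
with a decomposition compatible with $(\Crit f\cap\operatorname{int}B)\times\R$. The \emph{potentials of the model} are the functions $h:X\to\R$, with $X\subset\Crit f\cap\operatorname{int}B$, whose graphs are cells.

Given a pair of finite type, cover $Y\setminus Z$ by a countable, locally finite family of open sets $V_a\subset W\setminus Z$, $a=1,2,\dots$. Choose them so that $V_a\Subset V_a'$, where $V_a'$ is open and relatively compact in the interior of a definable model. If the pair has no flux, choose the models inside $U$. Take a diagonal subsequence, and assign to $V_a$ the restrictions of the potentials of its model. This is the system in Theorem \ref{thm:main}. Its construction involves neither $J_n$ nor $u_n$.

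\section{Decomposition of the domains}\label{sec:domains}

\subsection{Presentations}\label{sec:presentation}
Let $(\Sigma,j)$ be a punctured compact surface with boundary, possibly disconnected, with disjoint holomorphic ends $[0,\infty)\times S$ at its punctures. Suppose that some ends are paired, and that each pair $e$ is given lengths $R_{n,e}\to\infty$. Truncate paired ends at $R_{n,e}$ and identify them by $(s,t)\mapsto(R_{n,e}-s,1-t)$, followed by a rotation if $S$ is a circle.

A \emph{presentation} of a sequence $\Sigma_n$ consists of such data, complex structures $j_n\to j$ equal to $j$ on the ends, and biholomorphisms from the glued surfaces to $\Sigma_n$. Its graph has a vertex for each component of $\Sigma$, an interior edge for each pair, and an exterior edge for each unpaired end.

Let $\Sigma(\rho)$ be $\Sigma$ with all ends truncated at $\rho$. For large $n$ it is a subset of $\Sigma_n$, and its complement is a union of necks, one for each edge. Derivatives are measured in a metric on $\Sigma$ which is standard on the ends.

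The Deligne--Mumford theorem for bordered surfaces says that a sequence with finitely many topological types has a subsequence with a presentation; see \cite{Liu} and \cite[\S5]{CC}. Unstable surfaces are stabilized by marked points, which are then forgotten. A collapsing boundary circle contributes a once-punctured disk.

\subsection{Bubbling}
The next argument is standard once Lemma \ref{lem:quant} is available. We include it to show that it uses nothing else about the intersections.

\begin{prop}\label{prop:decomp}
Suppose that all the $L^i\cap L^j$ are locally connected, and that $u_n$ satisfies (i)--(iv) of Theorem \ref{thm:main}. Then a subsequence has a presentation for which $u_n$ converges in $C^\infty_{\mathrm{loc}}(\Sigma)$, and is slow on $\Sigma_n\setminus\Sigma(\rho_n)$ for every sequence $\rho_n\to\infty$.
\end{prop}
\begin{proof}
We pass to subsequences freely; in particular the boundary labels are constant. A presentation can be refined in three ways.
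\begin{enumerate}
\item An end $[0,\infty)\times S$ can be replaced by $[r,\infty)\times S$.
\item If $s_n$ lies in a neck, at distance tending to infinity from its finite endpoints, we can insert a component $\R\times S$ with coordinate $s-s_n$.
\item Let $z_n\to z$ away from the ends, with $z_n\in\bd\Sigma$ if $z\in\bd\Sigma$, and let $r_n\to0$. Isothermal coordinates depend continuously on the complex structure. So, after diffeomorphisms converging to the identity, $z_n=z$ and $j_n=j$ near $z$. Let $\zeta$ be a disk or half-disk coordinate centred at $z$. We can puncture at $z$ and attach a plane or half-plane with coordinate $\zeta/r_n$.
\end{enumerate}
Call a component of $\Sigma$ \emph{essential} if $u_n$ converges on it in $C^\infty_{\mathrm{loc}}$ to a map of energy at least $\hbar$. Refinements preserve essential components, and the energy bound limits their number. Choose a subsequence and a presentation for which this number is maximal.

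By (A1), $\abs{\dd u_n}$ tends to zero along the unpaired ends, so it attains its maximum at some point $z_n$. Suppose the maximum is $1/r_n$, with $r_n\to0$. Using (i) or (ii), arrange that $z_n\to z$ away from the ends. If $z$ is an interior point, apply (iii) at scale $r_n$. Otherwise, write $z_n=it_n$ in half-disk coordinates. If $t_n/r_n$ is bounded, apply (iii) at $0$ at scale $r_n$. If $t_n/r_n\to\infty$, apply it at $0$ at scale $t_n$, and then at the point $i$ of the new half-plane at scale $r_n/t_n$.

In each case, (A2) gives a non-constant limit on the last component added. This component is essential by Lemma \ref{lem:quant}, contradicting maximality. So the derivatives are bounded, and $u_n$ converges in $C^\infty_{\mathrm{loc}}$.

If slowness failed, then (ii) and (A2) would produce a non-constant strip or cylinder. This again contradicts maximality.
\end{proof}

\subsection{Conclusion of the compactness statement}
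The following theorem is proved in \S\ref{sec:low}.

\begin{theorem}\label{thm:strips}
Consider a pair of finite type, with the subsequence and potentials of \S\ref{sec:potentials}, and let $u_n$ be slow strips. Suppose that the pair has no flux, or that the length of $u_n(-,0)$ is bounded. Then a subsequence converges to a gradient path $\gamma$, and its energy tends to zero. If $Z=\emptyset$, the lengths of $u_n(-,0)$ and $u_n(-,1)$ both converge to $\length(\gamma)<\infty$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:flux}]
Take the presentation from Proposition \ref{prop:decomp}. Let $u_\infty$ be the limit, with components $u_v$. It has finite energy, so it extends over interior punctures by (A3).

Consider a boundary puncture with labels $i,j$. The constant pair $(L^i,L^j)$ has finite type by \S\ref{sec:omin} (for $i=j$, take $f=0$). It has no flux by Lemma \ref{lem:noflux}. The restrictions of $u_\infty$ to $[n,\infty)\times[0,1]$ are slow by (A1), so a subsequence converges to a continuous path by Theorem \ref{thm:strips}. It follows that $u_\infty$ converges at the puncture to an endpoint of this path. If the exceptional set is empty, the boundary of this end has finite length.

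Choose $\rho_n\to\infty$ so slowly that $R_{n,e}-2\rho_n\to\infty$, and that the $C^1$ distance from $u_n$ to $u_\infty$ on $\Sigma(\rho_n)$ is $o(1/\rho_n)$. This gives Definition \ref{defn:conv}(a). It also shows that the energy of $u_n$ on $\Sigma(\rho_n)$, and its length on $\bd\Sigma\cap\Sigma(\rho_n)$, converge to the energy and boundary length of $u_\infty$.

The remaining necks are slow. Apply Corollary \ref{cor:nodes} to the cylinders and to the strips with equal labels, and Theorem \ref{thm:strips} to the other strips. This gives the paths $\gamma_e$, and their endpoints match the values of the $u_v$ by (a). Adding the contributions of the pieces gives the formulas for energy and length.

For fixed $n$, the derivative of $u_n$ tends to zero along an unpaired end, so $u_n$ accumulates there on $L^i_n\cap L^j_n$. This proves the statement about free ends, and completes the proof of Theorem \ref{thm:main}. For Theorem \ref{thm:flux}, use the second alternative in Theorem \ref{thm:strips} on the necks or their sub-strips.
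\end{proof}

\section{Low energy regions}\label{sec:low}

\subsection{Strips in a single model}
Fix a definable model, with the functions $\psi_n$ and the cell decomposition of \S\ref{sec:potentials}. Let $u_n$ be slow strips with values in a fixed compact subset of its interior. Define the \emph{level}
\[
\tau_n(s)=\psi_n(\A(s))\in[0,b].
\]
It is non-decreasing and locally absolutely continuous.

Where $\A\notin\Theta_n$, Lemma \ref{lem:KL} with $y=x(s)$, together with \eqref{eq:action}, gives $C\psi_n'(\A)D_1\ge1$. Almost everywhere on $\A^{-1}(\Theta_n)$ we have $\A'=0$, and hence $D_1=0$. Since $\A'\ge cD_1^2$, we conclude that
\begin{equation}\label{eq:speed}
\abs{\bar q'}\le D_1\le C\tau_n'\quad\text{almost everywhere.}
\end{equation}
In particular $\int D_1$ is bounded, and Theorem \ref{thm:integral} gives
\begin{equation}\label{eq:D2}
\int_{I_n'}D_2\to0.
\end{equation}
By \eqref{eq:speed}, we can write $\bar q=w_n\circ\tau_n$, where the $w_n$ are uniformly Lipschitz. Extend $w_n$ to $[0,b]$ by constants.

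\begin{prop}\label{prop:local}
A subsequence of $w_n$ converges uniformly and in $W^{1,2}$ to a Lipschitz path $w$ in $\Crit f$. For almost every $\tau$ with $w'(\tau)\ne0$, there is a potential $h:X\to\R$ of the model such that $w(\tau)\in X$, $h(w(\tau))=\tau$ and $w'(\tau)\in\R_{>0}\cdot\nabla h$. The lengths of $u_n(-,0)$ and $u_n(-,1)$ converge to the length of $w$.
\end{prop}
\begin{proof}
Pass to a uniform limit $w$. It lies in $\Crit f$ by \eqref{eq:action}.

\emph{Step 1: regular times.} Let $c,C$ be the constants in \eqref{eq:action}, and put $M=16C/c$. Let $I_n''$ be the set of $s$ with $[s-M,s+M]\subset I_n'$, and for such $s$ put
\[
D_2^*(s)=D_2(s)+\int_{s-M}^{s+M}D_2.
\]
By \eqref{eq:D2}, there are positive $\eta_n\to0$ with $\int_{I_n''}D_2^*\le\eta_n^2$. Call $s\in I_n''$ \emph{regular} if $D_2^*(s)<\eta_nD_1(s)$ and $\A(s)\notin\Theta_n$. Then
\begin{equation}\label{eq:bad}
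\int_{\text{non-regular }s}D_1\le2(M+1)\sup D_1+\eta_n\to0.
\end{equation}

\emph{Step 2: a regular time gives a conormal to $M_n$.} Let $s$ be regular and write $D=D_1(s)$. Since $\abs{D_1'}\le D_2$, we have $D/2\le D_1\le2D$ on $[s-M,s+M]$. By \eqref{eq:action},
\[
f_n(x(s+M))\ge\A(s+M)-4CD^2\ge\A(s)+(cM/4-4C)D^2=\A(s).
\]
Similarly $f_n(x(s-M))\le\A(s)$. So there is $s'\in[s-M,s+M]$ such that $y=x(s')$ satisfies $f_n(y)=\A(s)$ exactly. Thus $(y,\tau_n(s))\in M_n$, and $y=\bar q(s)+o(1)$.

Recall that $\dd f_n(x)=P(-,1)$, and that $\abs{\bd_sP}\le D_2$ by \eqref{eq:centre}. Hence $\abs{\dd f_n(y)-\dd f_n(x(s))}\le\eta_nD$. Together with \eqref{eq:ode}, this gives
\[
\dd f_n(y)=g_*\bar q'(s)+o(1)D,\qquad\A'(s)=g(\bar q'(s),\bar q'(s))+o(1)D^2.
\]
The covector $(\dd f_n(y),-1/\psi_n'(\A(s)))$ is conormal to $M_n$, and $1/\psi_n'(\A)=\A'/\tau_n'$. Divide this covector by $\tau_n'(s)$ and use $D\le C\tau_n'(s)$. We obtain a conormal to $M_n$ at $(y,\tau_n(s))$ of the form
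\begin{equation}\label{eq:conormal}
\big(g_*w_n',\,-g(w_n',w_n')\big)+o(1),
\end{equation}
where $w_n'$ is evaluated at $\tau_n(s)$.

\emph{Step 3: passing to the limit.} Let $v_n$ equal $w_n'$ at the levels of regular times, and $0$ elsewhere. By \eqref{eq:bad}, $v_n-w_n'\to0$ in $L^1$. The functions $\zeta_n=(g_*v_n,-g(v_n,v_n))$ are uniformly bounded. So a subsequence converges weakly in $L^2$ to $\zeta=(g_*w',-\beta)$, for some function $\beta\ge0$.

Let $\Pi_\tau$ be the orthogonal projection onto the tangent space at $(w(\tau),\tau)$ of the cell containing that point. By \eqref{eq:conormal} and Lemma \ref{lem:conormal}, $\zeta_n(\tau)\circ\Pi_\tau\to0$ for every $\tau$. By dominated convergence, $\zeta$ is conormal to the cell for almost every $\tau$.

On the other hand, $(w',1)$ is tangent to the cell for almost every $\tau$. Indeed, this holds wherever $w$ is differentiable and $\tau$ is not isolated in the preimage of its cell. Pairing the two, we get
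\begin{equation}\label{eq:beta}
\beta=g(w',w')\quad\text{almost everywhere.}
\end{equation}
If the cell is a band, then $\beta=0$, and so $w'=0$. Otherwise the cell is the graph of a potential $h:X\to\R$. Then $w'\in TX$, and $g(v,w')=\beta\,\dd h(v)$ for all $v\in TX$. That is, $w'=\beta\nabla h$.

\emph{Step 4: lengths.} By \eqref{eq:beta}, $\int g(v_n,v_n)\to\int g(w',w')$. The symmetric part of $g$ is positive definite, so the weak convergence $v_n\to w'$ is strong. Hence $w_n'\to w'$ in $L^2$, and the length of $\bar q$ converges to that of $w$. By \eqref{eq:centre}, \eqref{eq:D2} and slowness, the length of either boundary line differs from that of $\bar q$ by $o(1)$.
\end{proof}

\subsection{Convergence to gradient paths}\label{sec:proofstrips}

\begin{proof}[Proof of Theorem \ref{thm:strips}]
Let $I^a_n=\set{s:u_n(s,0)\in V_a}$. Choose $n_a$ so that, for $n\ge n_a$, every arc $u_n(s,-)$ starting in $V_a'$ lies in the model of $V_a$, and the level $\tau^a_n$ of that model satisfies \eqref{eq:speed}. We claim that
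\begin{equation}\label{eq:total}
\int_{I^a_n}(\tau^a_n)'\,\dd s\le C_a
\end{equation}
for a constant $C_a>0$ independent of $n$.

If there is no flux, $\tau^a_n$ is non-decreasing on all of $I^a_n$ by Lemma \ref{lem:visits}, and it has bounded range. Suppose instead that the length is bounded. Consider the components of $\set{s:u_n(s,0)\in V_a'}$ which meet $I^a_n$. Unless it is all of $I_n$, each of them carries length at least $\dist(V_a,W\setminus V_a')$. So their number is bounded, and each contributes a bounded amount. This proves \eqref{eq:total}.

\emph{The parametrization.} Define $\sigma_n$ by requiring that $\sigma_n'$ be a constant multiple of
\[
\frac1{1+s^2}+\sum_{a:\,n_a\le n}2^{-a}C_a^{-1}\,\mathbf 1_{I^a_n}\,(\tau^a_n)'.
\]
The integral of this density is less than $5$. Hence, for $n\ge n_a$,
\begin{equation}\label{eq:sigma}
D_1+(\tau^a_n)'\le C_a'\,\sigma_n'\quad\text{on }I^a_n.
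\end{equation}
Put $\gamma_n(\sigma)=u_n(\sigma_n^{-1}(\sigma),0)$.

\emph{Equicontinuity.} Suppose that, along a subsequence, there are intervals $T_n$ with $\abs{T_n}\to0$ for which the diameter of $\gamma_n(T_n)$ is bounded below. A Hausdorff limit of these sets is a connected subset of $Y$ with more than one point. Since $Z$ is totally disconnected, it contains a point of some $V_a$. Thus $\gamma_n|_{T_n}$ crosses a fixed small annulus in $V_a$ around that point.

During the crossing, $\bar q$ moves by a definite amount. So $\int D_1$ is bounded below, and by \eqref{eq:sigma} so is $\abs{T_n}$. This is a contradiction. The proof of the Arzel\`a--Ascoli theorem now gives a subsequence converging uniformly to a continuous path $\gamma:[0,1]\to Y$. By slowness, $u_n$ converges to $\gamma$.

\emph{The limit is a gradient path.} Let $T$ be a compact interval with $\gamma(T)\subset V_a$. Apply Proposition \ref{prop:local} to the sub-strips over $\sigma_n^{-1}(T)$. By \eqref{eq:sigma}, a subsequence of $\tau^a_n\circ\sigma_n^{-1}$ converges uniformly to a non-decreasing Lipschitz function $\tau$, and $\gamma=w\circ\tau$ on $T$.

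Almost everywhere on the preimage under $\tau$ of a null set, we have $\tau'=0$ and hence $\gamma'=0$. So the chain rule gives the condition in Definition \ref{defn:path}. The proposition also shows that the boundary lengths over $T$ converge to $\length(\gamma|_T)$. If $Z=\emptyset$, finitely many such intervals partition $[0,1]$, which proves the statement about lengths.

\emph{Energy.} Partition $[0,1]$ into finitely many intervals, each mapped by $\gamma$ into the interior of a model, definable or not. The energy over such an interval is the increment of $\A$. By \eqref{eq:action}, it converges to the increment of $f$ along $\gamma$. This is zero, because $\gamma$ stays in $\Crit f$.
\end{proof}

In examples, the limit is most easily identified as follows.

\begin{lemma}\label{lem:identify}
Let $\gamma$ be the path constructed above. Suppose that, in some model disjoint from $Z$, we have $f_n=b_nq_1+k_n(y)$, where $b_n>0$ and $y$ is a possibly empty subset of the coordinates $q_2,\dots,q_d$. Let $X=\set{y=0}\cap\operatorname{int}B$. Then $\gamma'\in\R_{\ge0}\cdot\nabla(q_1|_X)$ almost everywhere on $\gamma^{-1}(X)$.
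\end{lemma}
\begin{proof}
Let $T$ be a compact interval which $\gamma$ maps into $\operatorname{int}B$. By \eqref{eq:sigma}, $D_1\le C\sigma_n'$ over $T$. So the derivatives of $\bar q\circ\sigma_n^{-1}$ are bounded and converge weakly to $\gamma'$. By \eqref{eq:ode} and Theorem \ref{thm:integral}, $\int\abs{\dd f_n(x)-g_*\bar q'}\,\dd s\to0$ over $\sigma_n^{-1}(T)$.

The restriction of $\dd f_n$ to the subspace $\set{y=0}$ is always a positive multiple of $\dd q_1$. Hence the restriction of $g_*\gamma'$ is almost everywhere a non-negative multiple of $\dd q_1$. Finally, $\gamma'$ is tangent to $X$ almost everywhere on $\gamma^{-1}(X)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Pairs of finite type}

\begin{proof}[Proof of Proposition \ref{prop:cases}]
In every case $Y$ is a finite set, a union of disjoint submanifolds, or a real analytic set, so it is locally connected. To see that there is no flux, use $-p\,\dd q$ in disjoint models in case (a). In cases (b) and (c), use $-p\,\dd q+\mathfrak a_n$. In cases (d) and (e), use Lemma \ref{lem:noflux}.

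It remains to find definable models and identify the limits. In case (a), take $Z=Y$. In case (e), use an analytic Darboux chart. The generating functions are then jointly analytic in $q$ and the two Hamiltonians, so they form a family definable in $\R_{\mathrm{an}}$.

In case (b), take $Z=\Crit F$. Near a regular point of $F$, we can use $F_n$, minus a constant, as the first coordinate. Then $f_n=\epsilon_nq_1$ up to a constant. Near a non-degenerate critical point, the Morse lemma with parameters makes $f_n$ a quadratic polynomial, so such points can be removed from $Z$. By Lemma \ref{lem:identify}, $\gamma$ moves forward along flow lines of $F$ whenever it is outside $\Crit F$. The same holds in case (c).

Suppose that $F$ has finitely many critical values. Then $F\circ\gamma$ is non-decreasing. Each component of $\gamma^{-1}(L\setminus\Crit F)$, other than those containing $0$ or $1$, raises $F$ from one critical value to a larger one. So there are finitely many components, which settles (b).

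In case (d), start from a model of the limit pair, with generating function $F$. It is Morse--Bott because the intersection is clean. The Hamilton--Jacobi equation gives $f_n=F+\delta_nH_n$, where $H_n(q)\to H(q,\dd F(q))$. So in both (c) and (d), near a point of $\Crit F$, we have $f_n=a_n(F+\delta_nH_n)$, where $a_n>0$ and $H_n$ converges to a function equal to $H$ on $\Crit F$.

We ignore additive constants. Choose coordinates $(z,y)$ in which $F$ is a non-degenerate quadratic form $G(y)$. For fixed $z$, the function $F+\delta_nH_n$ has a critical point $y_n(z)$, which is $O(\delta_n)$ with all derivatives. Its critical value is $\delta_nh_n(z)$, where $h_n\to H|_{\Crit F}$. The Morse lemma with parameters gives convergent coordinates in which
\[
f_n=a_nG(y)+a_n\delta_nh_n(z).
\]
A further convergent change of $z$ makes $h_n$ equal to $z_1$ near a regular point of $H|_{\Crit F}$, and quadratic near a critical point. These models are definable. By Lemma \ref{lem:identify}, on an interval spent in $\Crit F$ the path follows flow lines of $H|_{\Crit F}$. The argument for (b) shows that it breaks finitely often.
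\end{proof}

\begin{remark}\label{rem:time}
In case (b) the flow time is $\epsilon_ns$, as in \cite{CC}. Indeed, in a model, \eqref{eq:centre} and \eqref{eq:ode} give $D_1\le C\epsilon_n+CD_2$. On a sub-strip of length at most $\theta_0/\epsilon_n$, Theorem \ref{thm:integral} then gives
\[
\int D_1\le C\theta_0+o(1)\quad\text{and}\quad\int\abs{g_*\bar q'-\epsilon_n\dd F_n(x)}\,\dd s\to0.
\]
Apply Gronwall's inequality in successive models. We find that if $u_n(s_n,0)\to y$, then $u_n(s_n+\theta/\epsilon_n,t)$ converges to the flow line through $y$, uniformly for bounded $\theta$ in its domain. When $\Crit F$ is finite, do this once for each unbroken piece of $\gamma$, and let the ranges of $\theta$ grow slowly. The sub-strips left over converge to points. This is the form of convergence used in \cite{CC}.
\end{remark}

\subsection{Failure of compactness}
We first record an extension property. Let $q_\epsilon$ be compact arcs in a torus which converge smoothly to an embedded arc $q_0$, and let $p_\epsilon\to0$ be covector fields along them. Then there are functions $k_\epsilon\to0$, supported in any given neighbourhood of $q_0$, such that
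\begin{equation}\label{eq:extend}
\dd k_\epsilon(q_\epsilon)=p_\epsilon.
\end{equation}
To see this, reduce to $q_\epsilon=q_0$ by diffeomorphisms converging to the identity. Take coordinates $(x,y)$ in which the arc lies in $\set{y=0}$. Write $p_\epsilon=p'\dd x+p''\cdot\dd y$, extend it slightly past the ends of the arc, and cut off the function $\int^xp'+p''(x)\cdot y$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose $u_n$ converges, with arbitrary continuous paths in $Y$ allowed. Then, for each $\eta>0$, the number of disjoint arcs of $\bd\Sigma_n$ whose images have diameter at least $\eta$ stays bounded. The first two examples violate this. All three use the standard complex structure.

\emph{The exceptional set.} Let $A\subset Z$ be a compact connected set containing two distinct points $a,b$. Its $1/n$-neighbourhood $U_n$ is a connected manifold of dimension at least two. So it contains an embedded arc through any finite sequence of distinct points, in order. Choose an arc which passes $n$ times alternately within $1/n$ of $a$ and of $b$. After a $C^1$ small perturbation, it is the projection of a polynomial map $\gamma_n:[-1,1]\to\R^d$.

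For small $\epsilon$, consider the holomorphic bigon
\[
u(z)=\gamma_n(\tanh\epsilon z),\qquad z\in\R\times[0,1].
\]
Its lower boundary lies on $L$. With $x=\tanh\epsilon s$, its upper boundary is
\[
q_\epsilon(x)+ip_\epsilon(x)=\gamma_n\Big(\frac{x+i\tan\epsilon}{1+ix\tan\epsilon}\Big).
\]
As $\epsilon\to0$, we have $q_\epsilon\to\gamma_n$ and $p_\epsilon\to0$ smoothly on $[-1,1]$. By \eqref{eq:extend}, the upper boundary lies on $\gr\dd k_\epsilon$, with $k_\epsilon$ supported in $U_n$.

Choose $\epsilon$ so small that the energy and the $C^n$ norm of $f_n=k_\epsilon$ are less than $1/n$. The resulting pair has no flux, and $Y=L$. Near any point outside $Z$, the function $f_n$ eventually vanishes. The lower boundaries travel $n$ times from near $a$ to near $b$, so no subsequence converges.

\emph{Flux.} In $\C/\Z$, take $L^0_n=\R/\Z$ and $L^1_n=\R/\Z+i/n$. This pair has finite type with $Z=\emptyset$. The annuli $u_n(z)=z/n$, defined on $(\R/n^2\Z)\times[0,1]$, have energy $1$. Their boundaries wind $n$ times around the circle.

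\emph{Local connectedness.} Let $\phi$ be a smooth function on $\R/\Z$ which is non-negative on $[0,\frac12]$, negative on $(\frac12,1)$, and has a countably infinite zero set. Take $L^0_n=\R/\Z$ and $L^1_n=\gr(\phi+n^{-1}\sin2\pi x)$. We can take $Z=Y$. There is no flux, because $Y$ lies over an interval.

The Riemann mapping theorem gives bigons covering the region between the two graphs over $[0,\frac12]$. Their images converge to a set whose interior has infinitely many components. By the open mapping theorem, each vertex of a limit would meet at most one of these components. The edges lie in $Y$ or are points, so no finite graph can be a limit.
\end{proof}

\begin{remark}
Multiply the first example by $T^*S^1$. Add $\epsilon_n\cos\theta$ to $f_n$, where $\epsilon_n\to0$ and $f_n/\epsilon_n\to0$, and place the bigons at $\theta=0$. This shows that the theorem of \cite{CC} becomes false if one only replaces ``Morse'' by ``Morse--Bott''. Some control of the lower order terms, as in Proposition \ref{prop:cases}(c), is needed.
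\end{remark}

\subsection{A limit with infinitely many corners}\label{sec:spiral}
We show that Theorem \ref{thm:strips} cannot be improved to give finitely broken flow lines, even when $Z=\emptyset$.

Let $L=(\R/2\pi\Z)^2$, and let $R$ be rotation by $\pi/3$. On $T^*L$, take the constant complex structure for which $q+iRp$ is holomorphic. It is tame, and on $L$ we have $\nabla h=R\operatorname{grad}h$, where $\operatorname{grad}$ is the Euclidean gradient. Put
\[
F_n=-\sum_{k=1,2}(\sin^2q_k+n^{-2})^{1/2},\qquad F=-\abs{\sin q_1}-\abs{\sin q_2}.
\]
Near a small positive point of the $q_1$-axis, $\operatorname{grad}F_n$ has first component close to $-1$ and second component in $[-1,1]$. Since $\sin(\pi/3)>\cos(\pi/3)$, the field $\nabla F_n$ crosses this half-axis clockwise, with transversality uniform in $n$. By symmetry, the same holds for all four half-axes.

So the flow lines of $F_n$ from a fixed point near $0$ converge to a path $\gamma$ which follows $\nabla F$ in each quadrant, and has a corner at each crossing. Along $\gamma$, the function $F$ increases at a rate bounded below, so $\gamma$ reaches $0$ in finite time. In each quadrant one of $\abs{q_1},\abs{q_2}$ increases, so $\gamma$ makes infinitely many crossings first.

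Choose compact flow segments $\gamma_n:[0,T_n]\to L$ of $F_n$ which converge uniformly to all of $\gamma$. They are embedded and real analytic. For small $\epsilon$, the formula $q+iRp=\gamma_n(\epsilon z)$ defines a holomorphic strip on $[0,T_n/\epsilon]\times[0,1]$ with lower boundary on $L$. Along the upper boundary, parametrized by $\epsilon s$, we have $q\to\gamma_n$ and $p/\epsilon\to\dd F_n(\gamma_n)$ as $\epsilon\to0$.

By \eqref{eq:extend}, the upper boundary lies on $\gr\big(\epsilon\,\dd(F_n+k_\epsilon)\big)$, where $k_\epsilon\to0$ is supported in a compact set of regular points of $F_n$. Moser's argument gives diffeomorphisms $\phi_\epsilon\to\mathrm{id}$ with $F_n+k_\epsilon=F_n\circ\phi_\epsilon$.

Let $\epsilon=\epsilon_n$ tend to zero fast enough. We obtain a degenerating pair with no flux, which has models with generating functions $\epsilon_nF_n$ at every point. These are definable in $\R_{\mathrm{an}}$. The strips are slow and converge to $\gamma$.

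\end{document}
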